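\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Alphatheorem}{Theorem}
\renewcommand{\theAlphatheorem}{\Alph{Alphatheorem}}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\H{{\mathbb H}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\les{\lesssim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}

\title[Stability of convex cusps]{Stability of convex hyperbolic cusps\\ with respect to their Gauss images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fillastre and Izmestiev showed that a hyperbolic cusp with convex polyhedral boundary can be recovered from its Gauss image. We make this quantitative, with the optimal exponent. If the Gauss images of two convex cusps are at Lipschitz distance $\eps$, then the cusps are at distance $O(\eps^{1/2}\log^{3/2}(1/\eps))$. The boundaries may be arbitrary convex surfaces, and the constant depends only on coarse bounds for one of the two cusps. In particular, it is independent of the numbers of faces. At a fixed polyhedral cusp we determine the modulus of continuity among all polyhedral cusps: its exact order is $\eps^{1/2}$.

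The proof compares two flat convex surfaces lying in the cones over the two Gauss images. An integral identity shows that, as one sweeps through the levels of the ratio of their radial functions, the mean curvature that remains decays exponentially.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Rivin--Hodgson theorem and its version for cusps}
The outward normals to the support planes of a convex set in $\H^3$ form a surface in de Sitter space. This surface, with its intrinsic metric, is the \emph{Gauss image} of the set. Rivin and Hodgson \cite{RH} described the Gauss images of compact convex polyhedra and showed that they determine the polyhedra. The main theorem of \cite{FI11} does the same for cusps.

\begin{thm}[Fillastre--Izmestiev]\label{thm:FI}
A spherical cone metric on the torus is the Gauss image of a convex polyhedral cusp if and only if its cone angles and the lengths of its contractible closed geodesics all exceed $2\pi$. The metric determines the cusp up to isometry.
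\end{thm}

We ask how well the metric determines the cusp. The infinitesimal rigidity proved in \cite{FI11} gives a local answer as long as the number of faces is fixed. But an arbitrarily small change of the metric can create any number of new cone points, and then that argument gives no estimate.

\subsection{Analogy with the Minkowski problem}
The angle excess at a cone point of the Gauss image is the area of the corresponding face. For this reason Theorem \ref{thm:FI} is presented in \cite{FI11} as a relative of Minkowski's theorem on polytopes with given face normals and areas. Stability in Minkowski's theorem is well studied. In $\R^3$, the work of Diskant and of Hug and Schneider gives the H\"older exponent $1/3$, and the exponent cannot exceed $1/2$; see \cite{HS,AM}. An estimate with exponent $1/2$ is given in the recent preprint \cite{BMR}.

These results rely on the Brunn--Minkowski inequality, and their data are measures on one fixed sphere. Our data are singular metrics, and there is no preferred way to put two of them on the same surface.

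\subsection{Results of the present paper}
We use the upper half-space model $\H^3=\C\times(0,\infty)$. A \emph{convex cusp} is a quotient $M=P/\Gamma$, where $\Gamma\subset\C$ is a lattice and
\[
P=\{(y,t)\mid t\ge b(y)\}
\]
is convex in $\H^3$, with $b$ continuous, positive and $\Gamma$-periodic. The convex polyhedral cusps are those for which $P$ is a locally finite polyhedron. The \emph{presentation} $(\Gamma,b)$ of $M$ is unique up to similarities of the half-space.

Let $\dist(M,M')$ be the infimum of the numbers $\eta$ for which there are presentations $(\Gamma,b)$, $(\Gamma',b')$ and a real linear map $L$ with
\[
L\Gamma=\Gamma',\qquad e^{-\eta}|y|\le|Ly|\le e^{\eta}|y|,\qquad |\log b'(Ly)-\log b(y)|\le\eta\quad\text{for all }y.
\]
This is a metric on isometry classes of convex cusps. The homeomorphism $(y,t)\mapsto(Ly,\,t\,b'(Ly)/b(y))$ changes distances by at most $4\eta$, so the Gromov--Hausdorff distance between $M$ and $M'$ is at most $2\dist(M,M')$.

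Call $M$ \emph{$A$-bounded} if, in a presentation with $\min b=1$, we have $\max b\le A$ and the torus $\C/\Gamma$ has diameter at most $A$ and systole at least $1/A$. Every convex cusp is $A$-bounded for some $A$. The condition does not restrict the number or the shapes of the faces.

\begin{Alphatheorem}\label{thm:A}
For every $A$ there are $C,\eps_0>0$ with the following property. Let $M$ be an $A$-bounded convex cusp and let $M'$ be any convex cusp. If there is an $e^\eps$-bi-Lipschitz homeomorphism between their Gauss images, $0<\eps\le\eps_0$, then
\[
\dist(M,M')\le C\,\eps^{1/2}\log^{3/2}(1/\eps).
\]
\end{Alphatheorem}

Letting $\eps\to0$ we recover the uniqueness in Theorem \ref{thm:FI}, with no assumption on the boundaries except convexity. No bound on $M'$ is assumed; such a bound is part of the conclusion.

The exponent $1/2$ cannot be improved at any polyhedral cusp. If the constant may depend on that cusp, the logarithm disappears.

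\begin{Alphatheorem}\label{thm:B}
For every convex polyhedral cusp $M$ there are $C,\eps_0>0$ such that the following holds for $0<\eps\le\eps_0$.
\begin{enumerate}
\item If $M'$ is a convex polyhedral cusp, with any number of faces, whose Gauss image is $e^\eps$-bi-Lipschitz homeomorphic to that of $M$, then $\dist(M,M')\le C\eps^{1/2}$.
\item There is such an $M'$ with $\dist(M,M')\ge\eps^{1/2}/C$.
\end{enumerate}
\end{Alphatheorem}

We do not know whether a logarithmic factor is needed in Theorem \ref{thm:A}.

\subsection{Related results}
Schlenker \cite{Sch} proved the smooth counterpart of the Rivin--Hodgson theorem for compact hyperbolic $3$-manifolds with boundary, and Prosanov \cite{Pro25} proved the polyhedral one. Both theorems are qualitative. The Lipschitz topology on Gauss images is the one used in \cite{RH,Pro25}. For the induced metric on the boundary of a cusp, see \cite{FI09,FIV}.

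For the induced metric on convex surfaces in $\R^3$, the stability question goes back to Cohn-Vossen. Volkov \cite{Vol} published an estimate with exponent $1/24$ in terms of the additive distortion of distances. Prosanov \cite{Pro23} discusses difficulties in that proof and develops its ideas to prove the rigidity of Fuchsian manifolds with arbitrary convex boundary. We have found no stability estimate for Gauss images of hyperbolic convex sets in the literature.

Several of our tools are borrowed. The cone over the Gauss image and the convex function on it come from \cite{FI11}. Our integral identity is in the tradition of Herglotz's formula \cite{Her}, and its main term is a continuous version of the Hessian computed in \cite{FI11}. Treating singular metrics through logarithmic potentials is Reshetnyak's method \cite{Res}. The level set iteration is modeled on De Giorgi's, and the retraction in Lemma \ref{lem:cone} is Sharafutdinov's \cite{Sha}.

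\subsection{Plan of the paper}
Section \ref{sec:prelim} describes the Gauss image in flat coordinates. In Section \ref{sec:gauge} we replace the given bi-Lipschitz map by a smooth one adapted to conformal coordinates. Section \ref{sec:level} contains the main estimate. Theorems \ref{thm:A} and \ref{thm:B} are proved in Sections \ref{sec:A} and \ref{sec:B}.

\section{Definitions and preliminaries}\label{sec:prelim}

\subsection{The Gauss image in flat coordinates}
We normalize cusps by $\min b=1$. The support planes of $P$ are hemispheres, exactly one for each center $c\in\C$. Its radius $r(c)$ and the function $b$ determine each other:
\begin{equation}\label{eq:rb}
r(c)^2=\min_y\big(b(y)^2+|y-c|^2\big),\qquad b(y)^2=\max_c\big(r(c)^2-|y-c|^2\big).
\end{equation}
Hence $\min r=1$, $r\le\max b$, and the function $F=(|c|^2-r^2)/2$ is convex. Where $r$ is differentiable, the hemisphere touches $P$ at the point $(y,\beta)$ with
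\[
y=\nabla F=c-r\nabla r,\qquad \beta^2=r^2-|y-c|^2=r^2(1-|\nabla r|^2)\ge1 .
\]
The de Sitter metric on the space of hemispheres is $(|dc|^2-dr^2)/r^2$. So the Gauss image of $M$ is the torus $T=\C/\Gamma$ with the length metric $d$ of
\[
g=\frac{|dc|^2-dr^2}{r^2},\qquad r=r(c).
\]
For polyhedral cusps this agrees with the definition in \cite{FI11}; see Section 7.3 there. We have $(\max b)^{-4}|dc|^2\le g\le|dc|^2$.

By the convexity of $F$, the gradient $\nabla r$ is continuous on the set where it exists. Therefore an $e^\eps$-bi-Lipschitz map $f$ between two Gauss images is bi-Lipschitz in the coordinates $c,c'$ and satisfies
\begin{equation}\label{eq:f}
e^{-2\eps}g\le f^*g'\le e^{2\eps}g\quad\text{almost everywhere.}
\end{equation}

Fix a smooth radial probability density $\chi$ supported in the unit disk, and let $\chi_t$ be its rescaling to radius $t$. We smooth a cusp by putting $r_k^2=r^2*\chi_{1/k}$. Then $F_k$ is convex, $1\le r_k\le\max b$, $r_k\to r$ uniformly, and $\nabla r_k\to\nabla r$ wherever $\nabla r$ exists. Also $\beta_k\ge1$: for $y=\nabla F_k(c)$, the point $c$ maximizes $r_k^2-|y-\cdot\,|^2$, so $\beta_k(c)\ge r_k(y)$.

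\subsection{The cone over the Gauss image}
Assume now that $r$ is smooth, and put $u=1/r$. Consider the cone $T\times(0,\infty)$ with the metric $\varrho^2g+d\varrho^2$. Along each ray, identify its tangent spaces with $V=\R e_0\oplus TT$, where $e_0$ is the unit radial vector. The Levi-Civita connection of the cone becomes
\[
D_Xe_0=X,\qquad D_XY=\nabla^g_XY-g(X,Y)e_0 .
\]
For a function $\varphi$ on $T$, the function $\varrho\varphi$ has gradient $Z_\varphi$ and Hessian $\varrho H_\varphi$, where
\[
Z_\varphi=\varphi e_0+\nabla^g\varphi,\qquad H_\varphi=DZ_\varphi=\operatorname{Hess}_g\varphi+\varphi g .
\]
Put $Z=Z_u$, $H=H_u$, $N=Z/|Z|$ and $a=\varrho u$. Let $K$ and $dA$ be the curvature and the area form of $g$. We write $D^2_c$ and $d^2c$ for the Euclidean Hessian and area form in the coordinate $c$.

\begin{lem}\label{lem:cone}
The surface $\{a=1\}$ has the flat metric $|dc|^2$, and the following hold.
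\begin{enumerate}
\item $|Z|=1/\beta\le1$, $H=D^2_cF/(r\beta^2)\ge0$, and $\tr_gH\,dA\le\Delta F\,d^2c$.
\item The connection induced by $D$ on $N^\perp$ is flat. Moreover $K\le1$ and $\int|K|\,dA\le2\area(g)$.
\item $D^2_c(\varphi/u)=r\big(H_\varphi-\la Z_\varphi,Z\ra|Z|^{-2}H\big)$ for every smooth $\varphi$.
\item There is a $1$-Lipschitz retraction of $\{a\ge1\}$ onto $\{a=1\}$ that changes $c$ by at most $(a-1)\max r$.
\end{enumerate}
\end{lem}

\begin{proof}
Substituting $\varrho=ar(c)$, we find that the metric of the cone is
\[
|a\,dc+(c-y)\,da|^2+\beta^2da^2 .
\]
The field $W=\partial_a-a^{-1}(c-y)\cdot\partial_c$ is orthogonal to the levels of $a$ and has length $\beta$. So the gradient of $a$ is $W/\beta^2$. The derivative along $W$ of the metric $a^2|dc|^2$ of the levels is $2aD^2_cF$. Thus the Hessian of $a$ on $\{a=1\}$ is $D^2_cF/\beta^2$. This gives the two formulas in (1). The inequality in (1) follows from $g\ge\beta^2r^{-4}|dc|^2$, $dA=\beta r^{-3}d^2c$ and $\beta\ge1$.

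The bundle $N^\perp$ is the tangent bundle of the flat surface $\{a=1\}$, whose second fundamental form is $rH/|Z|\ge0$. The sectional curvature of the cone along $N^\perp$ is $(K-1)r^{-2}\la N,e_0\ra^2$. The Gauss equation gives $K\le1$, and (2) follows since $\int K\,dA=0$. Formula (3) is the Hessian of the restriction of $\varrho\varphi$ to $\{a=1\}$.

For (4), flow along $-W$ until $a=1$. The differential of this map kills $W$, and it does not expand $W^\perp$ because $D_c^2F\ge0$. Finally, $|c-y|\le r$.
\end{proof}

\section{A smooth identification of the Gauss images}\label{sec:gauge}

In Sections \ref{sec:gauge}--\ref{sec:A}, the cusps $M,M'$ and the map $f$ are as in Theorem \ref{thm:A}, and $\eps$ is small in terms of $A$. Constants denoted by $C$ or implied by $\les$ and $O(\cdot)$ depend only on $A$. Primed objects refer to $M'$. We put
\[
\ell=\log(1/\eps),\qquad \tau=\sqrt{\eps\ell},\qquad \delta=\tau\ell,\qquad \rho=\eps^{3/2}.
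\]
Thus the goal is $\dist(M,M')\les\delta$. Note that $\rho\ell\le\tau^2\delta$.

\subsection{Conformal coordinates}
We use the following standard facts on quasiconformal maps of $\C$ fixing $0$ and $1$; see \cite[Chapters 3 and 5]{AIM}. Such maps exist for any Beltrami coefficient of norm less than $1$. They form a compact family when the dilatation is bounded, and then they converge locally uniformly if their coefficients converge almost everywhere. They depend holomorphically on the coefficient. By the Schwarz lemma it follows that an $e^{2\eps}$-quasiconformal map fixing $0$ and $1$ differs from the identity by $O(\eps)$ on each bounded set.

Lift $f$ to $\C$. After reflecting $M'$ if necessary, $f$ preserves orientation. Let $\gamma_1$ be a shortest nonzero vector of $\Gamma$. Let $\Psi,\Psi'\colon\C\to\C$ be conformal coordinates for $g,g'$, normalized so that $\Psi$ and $\Psi'\circ f$ fix $0$ and $\gamma_1$. Define $\Psi_k,\Psi_k'$ in the same way for the smoothed metrics $g_k,g_k'$. These maps conjugate lattices to lattices, and $\Psi_k\to\Psi$, $\Psi'_k\to\Psi'$ locally uniformly. The dilatation of $\Psi_k$ is at most $A$. Hence the maps $\Psi_k^{-1}$ are equicontinuous, and the flat tori obtained from $T$ have diameter and systole comparable to $1$.

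The map $\hat f=\Psi'f\Psi^{-1}$ is $e^{2\eps}$-quasiconformal. It is the identity up to $O(\eps)$ on bounded sets, so the primed flat torus also has bounded geometry. Put $p(z,t)=(\hat f(z+t)-\hat f(z))/t$. Rescaling gives
\[
|\hat f(w)-\hat f(z)-p(z,t)(w-z)|\les\eps t\,|p(z,t)|\qquad\text{for }|w-z|\le2t .
\]
In particular $p(z,2t)=(1+O(\eps))\,p(z,t)$. Also $p(z,t)=1+O(\eps)$ for $1/2\le t\le1$, by periodicity. Therefore, for $\rho\le t\le1$ and $|w-z|\le 2t$,
\begin{equation}\label{eq:qc}
|p(z,t)-1|\les\tau^2,\qquad |\hat f(w)-\hat f(z)-p(z,t)(w-z)|\les\eps t .
\end{equation}
Since $f$ changes areas by a factor at most $e^{2\eps}$, for the same $t$ we have
\begin{equation}\label{eq:areas}
e^{-3\eps}\area' B\big(\hat fz,(1-C\tau^2)t\big)\le\area B(z,t)\le e^{3\eps}\area' B\big(\hat fz,(1+C\tau^2)t\big).
\end{equation}
Here $B$ denotes a Euclidean disk, and areas are measured in $g$ and $g'$.

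The coordinates converge locally uniformly, and the area densities converge in $L^1$ in the coordinates $c,c'$. So for all large $k$, \eqref{eq:qc} and \eqref{eq:areas} also hold, with larger constants, for $\hat f_k=\Psi_k'f\Psi_k^{-1}$ and the metrics $g_k,g'_k$. We may also assume $\max u_k,\max u_k'\ge1-\delta$. \emph{Until the end of Section \ref{sec:level} we fix such a $k$ and omit it from the notation.} No constant will depend on $k$.

Write $g=e^{2\sigma}|dz|^2$ and $g'=e^{2\sigma'}|dz'|^2$. Both areas are bounded, so Lemma \ref{lem:cone}(2) gives $\int|\Delta\sigma|+\int|\Delta\sigma'|\les1$. We also have
\begin{equation}\label{eq:sigmabd}
\sigma,\sigma'\le C .
\end{equation}
Indeed, $K\le1$ implies that $\varphi=e^{2\sigma}$ satisfies $\Delta\varphi\ge-2\varphi^2$. For such a function, $\int_{B(z,t)}\varphi<\pi/16$ implies $\varphi(z)\le8(\pi t^2)^{-1}\int_{B(z,t)}\varphi$, see \cite[Section 4.3]{MS}. The smallness holds for a fixed $t$ by the equicontinuity of $\Psi_k^{-1}$. By \eqref{eq:areas} it also holds for $\sigma'$.

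\subsection{The identification}
Put $\Phi=\hat f*\chi_{\sqrt\eps}$. By \eqref{eq:qc} with $t=\sqrt\eps$,
\begin{equation}\label{eq:Phi}
|\Phi-\hat f|\les\rho,\qquad|D\Phi-I|\les\tau^2,\qquad|\bar\partial\Phi|\les\eps,\qquad|D^2\Phi|\les\sqrt\eps .
\end{equation}
So $\Phi$ induces a diffeomorphism of the two tori. We use it to pull back all primed objects to $T$. From now on $\nabla$, $\Delta$, norms of tensors and integrals refer to the flat metric $|dz|^2$ on $T$, unless indicated otherwise.

Let $\nu$ be the sum of the measures $|K|\,dA$ and $|K'|\,dA'$ on $T$. Its mass is $\les1$. Put
\[
s=\sigma'-\sigma,\qquad U(z)=\int_T\log\Big(1+\frac{\rho}{|z-w|}\Big)\,d\nu(w),
\]
where $|z-w|$ is the distance on the flat torus.

\begin{lem}\label{lem:s}
We have
\[
|\nabla\sigma|+|\nabla\sigma'|\les\int_T\frac{d\nu(w)}{|z-w|},\qquad|s|\les\tau^2+U,\qquad\int_T|\nabla s|\les\delta .
\]
\end{lem}

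\begin{proof}
Up to a constant, $\sigma=G*\Delta\sigma$, where $G$ is the Green function of the flat torus. The same holds for $\sigma'$ on its own torus. The function $G-\frac1{2\pi}\log|z|$ is Lipschitz, $|\nabla G|\les|z|^{-1}$ and $|D^2G|\les|z|^{-2}$. This gives the first inequality.

Let $B$ be a disk of radius comparable to $\rho$ at distance $O(\rho)$ from $z$. Consider $G(\zeta-w)-G(z-w)$ as a function of $\zeta\in B$. Both its supremum and the mean of its absolute value are $\les\log(1+\rho/|z-w|)$. For fixed $\zeta$, its $L^1$-norm in $w$ is $\les\rho$. The negative part of $\Delta\sigma=-Ke^{2\sigma}$ is bounded, by \eqref{eq:sigmabd}. Hence
\[
\sup_B\sigma\le\sigma(z)+C(\rho+U(z)),\qquad\operatorname{mean}_B\sigma\ge\sigma(z)-CU(z).
\]
By Jensen's inequality,
\[
\sigma(z)=\tfrac12\log\operatorname{mean}_Be^{2\sigma}+O(\rho+U(z)).
\]
The same holds on the primed torus at the point $\Phi(z)$. Since $|\Phi-\hat f|\les\rho$, it applies to the disks in \eqref{eq:areas} with $t=\rho$. This proves $|s|\les\tau^2+U$.

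In particular $\|s\|_{L^1}\les\tau^2$, so $\|\nabla(s*\chi_\tau)\|_{L^1}\les\tau$. If the point $z$ is moved by $O(\tau)$, the kernel $\nabla G(z-w)$ changes by $O(\tau|z-w|^{-2})$ outside a disk of radius $O(\tau)$. So a translation by at most $\tau$ changes $\nabla\sigma$ by $O(\tau\ell)$ in $L^1$. The same is true for $\nabla\sigma'$, with an additional error $O(\tau^2)$ coming from $D\Phi-I$. Thus $\|\nabla s-\nabla s*\chi_\tau\|_{L^1}\les\tau\ell=\delta$.
\end{proof}

The $\R^2$-valued forms $\theta=e^\sigma dz$ and $\theta'=e^{\sigma'}d\Phi$ are orthonormal coframes of $g$ and $g'$. They identify both $V$ and $V'$ with $T\times\R^3$, with the basis $e_0,e_1,e_2$. Let $J=e_0\times\cdot\,$ be the rotation of $\R^2$ by $\pi/2$. In these terms
\[
Z=ue_0+q,\qquad du=\la q,\theta\ra,\qquad DZ=H\theta,
\]
where $|q|\le1$ and $H$ is a nonnegative symmetric matrix. The same holds with primes. The two connections are related by
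\begin{equation}\label{eq:Theta}
D'=D+\Theta\times\cdot\,,\qquad\Theta=(\omega'-\omega)e_0+J(\theta'-\theta),\qquad\omega'-\omega=*ds+O(\eps|\nabla\sigma'|).
\end{equation}
Here $\omega,\omega'$ are the connection forms of the coframes. Each is the Hodge star of $d\sigma$, respectively $d\sigma'$, in its own conformal structure, and these structures differ by $O(\eps)$ in view of \eqref{eq:Phi}.

Put $E=|\theta'-\theta|$. Treating the cases $U\le1$ and $U>1$ separately, we obtain from Lemma \ref{lem:s} and \eqref{eq:sigmabd}
\begin{equation}\label{eq:E}
E\les\tau^2\min(e^\sigma,e^{\sigma'})+U,\qquad e^\sigma+e^{\sigma'}\les\min(e^\sigma,e^{\sigma'})+U,\qquad E\les1 .
\end{equation}

\subsection{Three densities}
Put $h=e^\sigma\tr H$ and $h'=e^{\sigma'}\tr H'$, so that $|DZ|\les h$ and $|D'Z'|\les h'$. Define
\[
\mu=e^\sigma h+e^{\sigma'}h',\qquad\Lambda=1+h+h'+|\nabla\sigma|+|\nabla\sigma'|,\qquad R=|\nabla s|+\sqrt\eps+(\tau^2+U)\Lambda .
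\]
We write $\mu(\Omega)=\int_\Omega\mu$. This quantity is comparable to $\int_\Omega(\tr H\,dA+\tr H'\,dA')$, and plays the role of the total mean curvature of the two surfaces over $\Omega$. By \eqref{eq:E},
\begin{equation}\label{eq:Eh}
E(h+h')\les\tau^2\mu+U\Lambda,\qquad(e^\sigma+e^{\sigma'})(h+h')\les\mu+U\Lambda .
\end{equation}

Say that a measure on $T$ has \emph{linear growth} if it gives mass $\les t$ to every disk of radius $t$. Integrating over concentric circles shows that the integral of $\log(1+\rho/|z-w|)$ against such a measure is $\les\rho\ell$. Hence so is the integral of $U$.

\begin{lem}\label{lem:growth}
The density $\Lambda$ has linear growth. Consequently $\mu(T)\les1$, $\int_TU\Lambda\les\rho\ell$ and $\int_TR\les\delta$.
\end{lem}

\begin{proof}
For $|\nabla\sigma|$ and $|\nabla\sigma'|$ use Lemma \ref{lem:s}. From $\tr H=\Delta_gu+2u$ we get
\[
0\le h=\Div q+\la\nabla\sigma,q\ra+2ue^\sigma .
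\]
Since $|q|,u\le1$, the divergence theorem shows that $h$ has linear growth. For $h'$, argue in the coordinate $z'$. The consequences follow from \eqref{eq:sigmabd} and Lemma \ref{lem:s}.
\end{proof}

\section{The level sets of $u'/u$}\label{sec:level}

Put $v=u'/u$. Since $1/A\le u\le1$ and $u'\le1$, we have $0<v\le A$. The aim of this section is the following estimate.

\begin{prp}\label{prp:v}
We have $|v-1|\les\delta$ on $T$.
\end{prp}

\subsection{A closed form}
We have $\la N,e_0\ra=\beta/r\ge1/A$ and $\la N',e_0\ra>0$. Hence $1+\la N,N'\ra$ is bounded below in terms of $A$.

\begin{lem}\label{lem:alpha}
The following $1$-form on $T$ is closed:
\[
\alpha=\frac{\la N\times N',\,DN+D'N'\ra-\la\Theta,\,N+N'\ra}{1+\la N,N'\ra}.
\]
\end{lem}

\begin{proof}
The rotation about $N\times N'$ that takes $N$ to $N'$ is a smooth isometry $N^\perp\to N'^\perp$. Both plane bundles carry flat metric connections, by Lemma \ref{lem:cone}(2). So the difference of these connections is a closed real $1$-form. We show that it equals $\alpha$.

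Suppose that $N\ne N'$. Let $2\gamma$ be the angle between them, and let $e$ be the unit vector along $N\times N'$. Then
\[
N'\times e-N\times e=\tan\gamma\,(N+N'),\qquad\tan\gamma\;e=\frac{N\times N'}{1+\la N,N'\ra}.
\]
The difference of the connections is
\[
\la De,N\times e\ra-\la D'e,N'\times e\ra=\tan\gamma\,\la e,DN+DN'\ra-\la\Theta,N'\ra .
\]
Substitute $DN'=D'N'-\Theta\times N'$ and use $\la N\times N',\Theta\times N'\ra=\la\Theta,N-\la N,N'\ra N'\ra$. The result is $\alpha$. In the interior of $\{N=N'\}$ both forms equal $-\la\Theta,N\ra$. So they agree on a dense set, hence everywhere.
\end{proof}

\subsection{Second derivatives of $v$}

\begin{lem}\label{lem:hess}
We have $|\nabla v|\les e^\sigma+e^{\sigma'}\les1$ and
\[
|D^2_cv|\,d^2c\les(\mu+R)\,d^2z,\qquad|\Delta v|\les\min(\Lambda,\ \mu+R+|\nabla v|),
\]
where the norm of $D^2_cv$ is taken in the metric $|dc|^2$.
\end{lem}

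\begin{proof}
The first bound follows from $|q|,|q'|\le1$. By \eqref{eq:Phi}, the Christoffel symbols of $g$ and $g'$ in the coordinate $z$ differ by $O(|\nabla s|+\tau^2|\nabla\sigma'|+\sqrt\eps)$. Also $|g-g'|\les E$ and $|\nabla u'|\les1$. So the tensor $H_{u'}$, formed with the metric $g$, differs from the tensor $H'$ by $O(\min(\Lambda,R))$. As tensors, $H$ and $H'$ have norms $\les e^\sigma h$ and $\les e^{\sigma'}h'$. Thus
\[
|H|+|H_{u'}|\les\min(\Lambda,\mu+R).
\]
Further, $|Z_{u'}|\les1+e^{\sigma'-\sigma}$. By \eqref{eq:Eh}, $|Z_{u'}||H|\les(e^\sigma+e^{\sigma'})h\les\mu+R$. The norm of a $2$-tensor times the area form is conformally invariant, and $g$ is comparable to $|dc|^2$. So the bound on $D^2_cv$ follows from Lemma \ref{lem:cone}(3). The bound on $\Delta v$ follows from
\[
u\Delta v=\tr_z(H_{u'}-vH)-2\la\nabla u,\nabla v\ra.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:sob}
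Let $t$ be a regular value of $v$, and let $\Omega$ be $\{v>t\}$ or $\{v<t\}$. Let $\psi$ equal $|v-t|$ on $\Omega$ and $0$ elsewhere. Then
\[
\osc\psi+\|\nabla v\|_{L^2(\Omega)}+\int_{\partial\Omega}|\nabla v|\les\mu(\Omega)+\delta,\qquad\int_{\partial\Omega}U|\nabla v|\les\rho\ell .
\]
\end{lem}

\begin{proof}
Work first in the coordinate $c$. The distributional Hessian of $\psi$ is $\pm D_c^2v$ on $\Omega$ plus a measure on $\partial\Omega$ of mass $\int_{\partial\Omega}|\nabla_cv|\,|dc|=|\int_\Omega\Delta_cv\,d^2c|$. By Lemmas \ref{lem:hess} and \ref{lem:growth}, its total mass is $\les\mu(\Omega)+\delta$.

On a flat $2$-torus of bounded geometry, the mass of the Hessian controls the oscillation, by the embedding $W^{2,1}\subset L^\infty$. It then controls the $L^2$-norm of the gradient, by integration by parts. The Dirichlet integral and the boundary integral are conformally invariant, so they are comparable in the coordinates $c$ and $z$. This proves the first inequality.

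For a disk $B$, the divergence theorem on $B\cap\Omega$ gives
\[
\int_{B\cap\partial\Omega}|\nabla v|\le\int_B|\Delta v|+\int_{\partial B}|\nabla v| .
\]
By Lemmas \ref{lem:hess} and \ref{lem:growth}, the measure $|\nabla v|\,|dz|$ on $\partial\Omega$ therefore has linear growth. This proves the second inequality.
\end{proof}

\subsection{Lengths of the curves of contact}
Recall that $y$ and $y'$ are the horizontal positions of the points of contact. They map $T$ to $\C/\Gamma$ and to $\C/\Gamma'$. For a regular value $t$, let $\mathcal L(t)$ be the sum of the Euclidean lengths of the images of the curve $\{v=t\}$ under $y$ and $y'$, counted with multiplicity.

On the set $\{v\ge1/2\}$ we have $1\le\beta'\le r'\le2A$. So there the second cusp satisfies the same pointwise bounds as the first. In particular $|DN|\les h$ and $|D'N'|\les h'$ on this set.

\begin{lem}\label{lem:slab}
Let $1/2\le t_1<t_2$ be regular values, and let $\Omega$ be $\{v>t_1\}$ or $\{v<t_2\}$. Then
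\[
\int_{t_1}^{t_2}\mathcal L(t)\,dt\les\tau\,(\mu(\Omega)+\delta).
\]
The constant does not depend on $t_2-t_1$.
\end{lem}

\begin{proof}
Put $\Sigma=\{t_1<v<t_2\}\subset\Omega$ and $\lambda=\mu(\Omega)+\delta$. Recall that $\rho\ell\le\tau^2\lambda$. Let $\xi=uq'-u'q$. Then $J\xi$ is the component of $Z\times Z'$ orthogonal to $e_0$, and
\begin{equation}\label{eq:dv}
u^2dv=\la\xi,\theta\ra+O(E)=\la\xi,\theta'\ra+O(E).
\end{equation}
We first show that
\begin{equation}\label{eq:energy}
\mathcal G:=\int_\Sigma\big(\la J\xi,HJ\xi\ra\,dA+\la J\xi,H'J\xi\ra\,dA'\big)\les\tau^2\lambda .
\end{equation}

The form $dv$, restricted to $\Sigma$ and extended by zero, is the differential of a Lipschitz function on $T$. By Lemma \ref{lem:alpha},
\begin{equation}\label{eq:stokes}
\int_\Sigma dv\wedge\alpha=0 .
\end{equation}
We have $\la N\times N',DN\ra=|Z|^{-2}|Z'|^{-1}\la J\xi,H\theta\ra$ and
\[
\la\xi,\theta\ra\wedge\la J\xi,H\theta\ra=\la J\xi,HJ\xi\ra\,dA,
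\]
and similarly for $D'N'$. So by \eqref{eq:dv}, the part of \eqref{eq:stokes} that involves $DN+D'N'$ is at least
\[
\tfrac12\mathcal G-C\int_\Sigma E(h+h').
\]
The last integral is $\les\tau^2\lambda$ by \eqref{eq:Eh} and Lemma \ref{lem:growth}.

Put $\zeta=\la e_0,N+N'\ra/(1+\la N,N'\ra)$. By \eqref{eq:Theta}, the part of \eqref{eq:stokes} that involves $\Theta$ is
\[
-\int_\Sigma\zeta\,\la\nabla v,\nabla s\ra+O\Big(\int_\Sigma|\nabla v|\,\big(E+\eps|\nabla\sigma'|\big)\Big).
\]
By \eqref{eq:E} and Lemma \ref{lem:sob}, $\int_\Sigma|\nabla v|E\les\tau^2\lambda$. Next, split the integral at $|z-w|=\rho$ and apply the Cauchy--Schwarz inequality to the outer part. This gives
\[
\int_\Sigma\frac{|\nabla v|}{|z-w|}\les\rho+\sqrt\ell\,\|\nabla v\|_{L^2(\Sigma)}\les\sqrt\ell\,\lambda\qquad\text{for every }w .
\]
So $\eps\int_\Sigma|\nabla v||\nabla\sigma'|\les\tau^2\lambda$ by Lemma \ref{lem:s}.

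The remaining term is integrated by parts. The function $\zeta$ is built from scalar products of $N$, $N'$, $e_0$, and $D$ is a metric connection. Hence $|\nabla\zeta|\les h+h'+1+|\Theta|$ on $\Sigma$, and $|\Theta|\les\min(\Lambda,R)$. By Lemma \ref{lem:hess} and \eqref{eq:Eh},
\[
|\Div(\zeta\nabla v)|\les\min(\Lambda,\ \mu+R+|\nabla v|)\quad\text{on }\Sigma .
\]
Using $|s|\les\tau^2+U$, we obtain
\[
\Big|\int_\Sigma\zeta\la\nabla v,\nabla s\ra\Big|\les\int_{\partial\Sigma}(\tau^2+U)|\nabla v|+\tau^2\int_\Sigma(\mu+R+|\nabla v|)+\int_TU\Lambda\les\tau^2\lambda .
\]
The last step uses Lemma \ref{lem:growth}, and Lemma \ref{lem:sob} at both levels $t_1,t_2$, each time for the side contained in $\Omega$. This proves \eqref{eq:energy}.

Since $dy=D^2_cF\,dc$, Lemma \ref{lem:cone}(1) gives $|dy(X)|\les|H\theta(X)|$ for every tangent vector $X$. On $\Sigma$ the same holds with primes. By the coarea formula and \eqref{eq:dv},
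\begin{align*}
\int_{t_1}^{t_2}\mathcal L\,dt&=\int_\Sigma\big(|dv\wedge dy|+|dv\wedge dy'|\big)\\
&\les\int_\Sigma\big(|HJ\xi|\,dA+|H'J\xi|\,dA'\big)+\int_\Sigma E(h+h').
\end{align*}
As $H\ge0$, we have $|HJ\xi|^2\le\tr H\,\la J\xi,HJ\xi\ra$, and likewise for $H'$. So the right hand side is $\les\sqrt{\mathcal G\,\mu(\Sigma)}+\tau^2\lambda\les\tau\lambda$.
\end{proof}

The next lemma is an isoperimetric inequality.

\begin{lem}\label{lem:iso}
For every regular value $t\ge1/2$,
\[
\min\big(\mu(\{v>t\}),\,\mu(\{v<t\})\big)\les\mathcal L(t).
\]
\end{lem}

\begin{proof}
Since $\mu(T)\les1$, we may assume $\mathcal L(t)<1/A$. The map $y$ is homotopic to $c$, so every component of $\{v=t\}$ is contractible and bounds a disk. The maximal ones among these disks are disjoint. Their complement is connected and misses $\{v=t\}$. Hence they cover one of the two sets $\{v>t\}$ and $\{v<t\}$.

Lift such a disk $\Omega$ to the plane, and take $c_0\in\partial\Omega$. By Lemma \ref{lem:cone}(1) and integration by parts along $\partial\Omega$,
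\[
\int_\Omega\tr H\,dA\le\int_\Omega\Delta_cF\,d^2c=\Big|\int_{\partial\Omega}\det(y,dc)\Big|=\Big|\int_{\partial\Omega}\det(c-c_0,dy)\Big| .
\]
On $\partial\Omega$ we have $|c-y|\le r\le A$, so $|c-c_0|\le2A+\mathcal L(t)$. Thus the integral is $\les\operatorname{length}y(\partial\Omega)$. The same argument applies with primes, because $r'\le2A$ on $\partial\Omega$. It remains to sum over the disks.
\end{proof}

\subsection{Proof of Proposition \ref{prp:v}}
Let $t_0$ be a median of $v$ with respect to $\mu$. Put $m(t)=\mu(\{v>t\})$ and $t_*=\max(t_0,1/2)$. Lemma \ref{lem:iso} gives $m(t)\les\mathcal L(t)$ for regular values $t>t_*$. By Sard's theorem and Lemma \ref{lem:slab}, for any $Q>0$ and almost all $t>t_*$,
\[
Q\tau\,m(t+Q\tau)\le\int_t^{t+Q\tau}m\les\int_t^{t+Q\tau}\mathcal L\les\tau\,(m(t)+\delta).
\]
Fix $Q$, depending only on $A$, so that
\[
m(t+Q\tau)\le\tfrac12\,(m(t)+\delta).
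\]
After $O(\ell)$ steps we reach a regular value $t\le t_*+C\tau\ell=t_*+C\delta$ with $m(t)\les\delta$. The function $(v-t)_+$ vanishes somewhere, because $t>t_0$. So Lemma \ref{lem:sob} gives
\[
\max v\le t_*+C\delta .
\]
But $\max v\ge\max u'\ge1-\delta$. Hence $t_*=t_0\ge1-C\delta\ge3/4$.

Now repeat the argument downwards from $t_0$, with the sets $\{v<t\}$. All levels that occur are at least $t_0-C\delta\ge1/2$, so Lemmas \ref{lem:slab} and \ref{lem:iso} apply. We get $\min v\ge t_0-C\delta$. Finally $\min v\le1/\max u\le1+2\delta$. Therefore $t_0=1+O(\delta)$, and $v=1+O(\delta)$. \qed

\section{Proof of the main theorem}\label{sec:A}

We restore the index $k$. The function $u'_k$ is uniformly Lipschitz in $z'$, and $|\Phi-\hat f_k|\les\rho$. So Proposition \ref{prp:v} holds with $f$ in place of $\Phi$. Letting $k\to\infty$, we obtain for the original cusps
\begin{equation}\label{eq:rr}
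r'\circ f=(1+O(\delta))\,r .
\end{equation}
In particular $r'\les1$ everywhere. It remains to compare the centers of the hemispheres. We claim that for all $c_1,c_2\in\C$,
\begin{equation}\label{eq:cc}
\big|\,|f(c_1)-f(c_2)|-|c_1-c_2|\,\big|\les\delta\,(1+|c_1-c_2|).
\end{equation}

Let $\gamma$ be the preimage under $f$ of the segment from $f(c_1)$ to $f(c_2)$. By Fubini's theorem and continuity, we may assume that at almost every point of $\gamma$ the maps $f$, $r$, $r'$ are differentiable and \eqref{eq:f} holds. Choose $C_1$ so that $\varrho=(1+C_1\delta)\,r'\circ f$ satisfies
\[
(1+\delta)r\le\varrho\le(1+C\delta)r .
\]
Since $r'^2g'+dr'^2=|dc'|^2$, the curve $(\gamma,\varrho)$ has length at most $(1+C\delta)|f(c_1)-f(c_2)|$ in the cone over $g$. Its length in the cone over $g_k$ tends to this length. For large $k$ the curve lies in $\{1\le a\le1+C\delta\}$. The retraction of Lemma \ref{lem:cone}(4) now gives
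\[
|c_1-c_2|\le(1+C\delta)\,|f(c_1)-f(c_2)|+C\delta .
\]
As $r'\les1$, we can exchange the roles of the two cusps. This proves \eqref{eq:cc}.

Write $f=L+\varphi$, where $L$ is linear, $L\Gamma=\Gamma'$, and $\varphi$ is $\Gamma$-periodic. Letting $|c_1-c_2|\to\infty$ in \eqref{eq:cc} shows that $L$ is $(1+C\delta)$-bi-Lipschitz. For $c_1,c_2$ at bounded distance, put $X=L(c_2-c_1)$ and $Y=\varphi(c_2)-\varphi(c_1)$. Then
\[
\la X/|X|,Y\ra\le|X+Y|-|X|\les\delta .
\]
Adding to $c_2$ a lattice vector of bounded length does not change $Y$, and can make the angle between $X$ and $Y$ less than $\pi/3$. Hence $\osc\varphi\les\delta$. After translating the presentation of $M'$, we have
\begin{equation}\label{eq:fL}
f(c)=Lc+O(\delta).
\end{equation}
The function $r'$ is $1$-Lipschitz, so \eqref{eq:rr} gives $r'(Lc)=r(c)+O(\delta)$. For both cusps, the maximum in \eqref{eq:rb} is attained at bounded distance from $y$. Therefore $b'(Ly)^2=b(y)^2+O(\delta)$. Since $b,b'\ge1$, we conclude that $\dist(M,M')\les\delta$. Theorem \ref{thm:A} is proved. \qed

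\section{Polyhedral cusps}\label{sec:B}

In this section $M$ is a fixed convex polyhedral cusp, and constants may depend on $M$. Distances $d$ are taken in the universal cover of the Gauss image. We use the following facts from \cite{FI11}.
\begin{itemize}
\item A cone point of angle $\vartheta$ corresponds to a face of area $\vartheta-2\pi$ \cite[Section 2.1]{FI11}.
\item Take a triangulation that refines the \emph{dual tesselation}, that is, the subdivision of the Gauss image into the Gauss images of the vertices. Let $\alpha_{ij}$ be its edge lengths. For positive numbers $r_i$, glue Euclidean triangles with side lengths
\begin{equation}\label{eq:cos}
l_{ij}^2=r_i^2+r_j^2-2r_ir_j\cos\alpha_{ij},
\end{equation}
and let $\kappa_i$ be the angle defects. When the $r_i$ are the radii of the face planes, the kernel of $(\partial\kappa_i/\partial\log r_j)$ consists of the constant vectors \cite[Sections 5.3--5.4]{FI11}. The heights used there are $-\log r_i$.
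\end{itemize}
For intersecting hemispheres with centers $c_i,c_j$ and radii $r_i,r_j$, formula \eqref{eq:cos} relates $l_{ij}=|c_i-c_j|$ to the angle $\alpha_{ij}$ between the normals.

\subsection{Angles and distances}

\begin{lem}\label{lem:angle}
Let $P/\Gamma$ be a convex polyhedral cusp with $1\le b\le A$. Suppose that the support planes with centers $c_1,c_2$ meet at a point $p$ at distance $\eta\le1$ from $P$, and that the angle between their normals is $\alpha\le\pi-1/A$. Then
\[
d(c_1,c_2)\le\alpha\le d(c_1,c_2)+C(A)\,\eta .
\]
\end{lem}

\begin{proof}
The segment $c_1c_2$ on the flat surface $\{a=1\}$ is at least as long as the distance between its ends in the cone. That is,
\[
|c_1-c_2|^2\ge r_1^2+r_2^2-2r_1r_2\cos\min(d,\pi).
\]
With \eqref{eq:cos} this gives $d\le\alpha$.

For the other inequality, take a shortest unit speed geodesic of $g_k$ from $c_1$ to $c_2$. Its length is at most $d+o(1)$ as $k\to\infty$, by comparison with nearly shortest curves transversal to the creases of $r$. In the hyperboloid model, let $n(t)$ be the outward unit normal of the corresponding plane, and put $\varphi(t)=-\la n(t),p\ra$. This is the hyperbolic sine of the signed distance from $p$ to the plane. So $\varphi$ and $\dot\varphi$ are bounded, $\varphi\ge-\sinh\eta-o(1)$, and $\varphi=o(1)$ at both ends.

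By convexity, $\ddot n+n$ is a nonnegative multiple of the point of contact. Hence $\ddot\varphi+\varphi\ge0$. The length of the geodesic is bounded away from $\pi$, so Sturm comparison gives $\varphi\le o(1)$. Therefore
\[
\int\dot\varphi^2=[\varphi\dot\varphi]+\int\varphi^2-\int\varphi\,(\ddot\varphi+\varphi)\les\eta+o(1),
\]
because $\int(\ddot\varphi+\varphi)=[\dot\varphi]+\int\varphi$ is bounded.

The projection of $n$ to the Euclidean space $p^\perp$ has norm $\sqrt{1+\varphi^2}\ge1$ and speed $\sqrt{1+\dot\varphi^2}$. Projecting further to the unit sphere, we get
\[
\alpha\le\int\sqrt{1+\dot\varphi^2}+o(1)\le d+C\eta+o(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}(1)}
Let $c_i$ be the centers of the face planes of $P$, $r_i$ their radii, and $\vartheta_i$ the corresponding cone angles. Put $c_i'=f(c_i)$ and $r_i'=r'(c'_i)$. By \eqref{eq:rr} and \eqref{eq:fL}, after a rotation, the data $(\Gamma',c_i',r_i')$ are a small perturbation of $(\Gamma,c_i,r_i)$. The hemispheres $(c_i',r_i')$ bound a polyhedron $P''\supset P'$. Put $M''=P''/\Gamma'$. We show that $M''$ is close to both $M'$ and $M$.

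Comparing the lengths of small loops around $c_i$ and $c_i'$ shows that the cone angle at $c_i'$ is at least $e^{-2\eps}\vartheta_i$. So $M'$ has a face in the plane $(c_i',r_i')$, of area at least $\vartheta_i-2\pi-C\eps$. By the Gauss--Bonnet formula,
\[
\area(\partial M')=\area(g')\le e^{2\eps}\area(g)=e^{2\eps}\sum_i(\vartheta_i-2\pi),
\]
where the sum runs over the faces of $M$. Hence all the other faces of $M'$ together have area $\les\eps$.

Let $p\in\partial P''$ be at distance $\eta>0$ from $P'$. The set $P'$ contains a unit ball at bounded distance from $p$. The segments from $p$ to the interior of this ball fill a solid angle bounded below, and apart from $p$ they lie in the interior of $P''$. So they meet $\partial P'$ in the other faces, at distance at least $\eta$ from $p$. The region they meet has area $\gtrsim\eta^2$ and projects to $\partial M'$ with bounded multiplicity. Thus $\eta\les\sqrt\eps$. Since $b'$ is uniformly Lipschitz, $\dist(M',M'')\les\sqrt\eps$.

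For small $\eps$, the dual tesselation of $M''$ is combinatorially a refinement of that of $M$ by diagonals. Refine it further to a triangulation; there are finitely many possibilities. For each edge $ij$, the planes $i$ and $j$ share a vertex both in $P$ and in $P''$. Let $\alpha_{ij}$ and $\alpha''_{ij}$ be the angles between their normals. Lemma \ref{lem:angle}, applied to $P$ and to $P'$, gives
\[
\alpha_{ij}=d(c_i,c_j),\qquad\alpha''_{ij}=d'(c_i',c_j')+O(\sqrt\eps).
\]
Hence $\alpha''_{ij}=\alpha_{ij}+O(\sqrt\eps)$.

The triangles $c_ic_jc_k$ tile a flat torus, and so do the triangles $c_i'c_j'c_k'$. So the defects $\kappa_i$ vanish both for the data $(\alpha,r)$ and for $(\alpha'',r')$. Rescale the presentation of $M''$ so that the small vector $x_i=\log(r_i'/r_i)$ has zero sum. Taylor's formula gives
\[
\sum_j\frac{\partial\kappa_i}{\partial\log r_j}\,x_j=O(\sqrt\eps+|x|^2).
\]
The matrix is injective on vectors with zero sum, so $|x|\les\sqrt\eps$. By \eqref{eq:cos}, the side lengths of the two tilings then differ by $O(\sqrt\eps)$. After a Euclidean motion, so do the generators of the lattices and the centers in a fundamental domain. Since $b(y)^2=\max_i(r_i^2-|y-c_i|^2)$, and likewise for $P''$, we obtain $\dist(M,M'')\les\sqrt\eps$. \qed

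\subsection{Proof of Theorem \ref{thm:B}(2)}
The minimum $b=1$ is attained only at vertices. Let $p=(y_0,1)$ be one of them. All edges leave $p$ strictly upwards, so the downward unit vector $n_0$ at $p$ lies in the interior of the Gauss image of $p$. For small $\eta>0$, cut off $p$ by the hemisphere with center $y_0$ and radius $e^\eta$. Do the same at all lowest vertices, and call the resulting cusp $M_\eta$.

Let $n_1,\dots,n_m$ be the normals of the faces at $p$, in cyclic order. In the hyperboloid model the new face has the normal $n_\eta=\cosh\eta\;n_0-\sinh\eta\;p$. Since $n_i\perp p$,
\[
\la n_\eta,n_i\ra=\cosh\eta\,\la n_0,n_i\ra .
\]
The Gauss image changes only in that each triangle $n_0n_in_{i+1}$ is replaced by $n_\eta n_in_{i+1}$. Consider the linear map that fixes $n_i,n_{i+1}$ and sends $n_0$ to $n_\eta$. It changes the Gram matrix by $O(\eta^2)$. These maps induce a $(1+C\eta^2)$-bi-Lipschitz homeomorphism between the Gauss images of $M$ and $M_\eta$.

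The lowest points of $M_\eta$ are at height $e^\eta+O(\eta^2)$, and the lattice is unchanged. The ratio $\area(\C/\Gamma)/(\min b)^2$ does not depend on the presentation, and for two cusps it differs by a factor at most $e^{4\dist}$. Hence $\dist(M,M_\eta)\ge\eta/2-O(\eta^2)$. Taking $\eta$ to be a small multiple of $\sqrt\eps$ finishes the proof. \qed

\section{Concluding remarks}

\subsection{Cusps with coparticles}
The sign used in Lemma \ref{lem:slab} has a simple discrete counterpart. It turns the local rigidity of cusps with coparticles \cite[Theorem B]{FI11} into a global statement. The uniqueness in Theorem \ref{thm:FI} is the case where all curvatures vanish.

\begin{prp}
Let $g$ be as in Theorem \ref{thm:FI}. Two convex polyhedral cusps with coparticles that have Gauss image $g$ and the same curvatures $\kappa_i$ coincide.
\end{prp}

\begin{proof}
By \cite[Sections 4.3 and 5]{FI11}, the admissible height vectors $h$ form a convex set in the coordinates $e^{h_i}$. Moreover, $\kappa$ is a $C^1$-function of $h$, with $d\kappa_i=\sum_jw_{ij}(dh_j-dh_i)$ and $w_{ij}=w_{ji}\ge0$. Join the height vectors $h,h'$ of the two cusps by
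\[
h_i(t)=\log\big((1-t)e^{h_i}+te^{h_i'}\big),
\]
and put $x_i=h_i'-h_i$. For each $t$, the speed $\dot h_i$ is a strictly increasing function of $x_i$. Hence every summand in
\[
\frac d{dt}\sum_ix_i\kappa_i=-\sum_{i<j}w_{ij}(x_i-x_j)(\dot h_i-\dot h_j)
\]
is nonnegative. The curvatures agree at $t=0$ and $t=1$, so all summands vanish. Thus $\kappa$ is constant along the path, and by local rigidity so is the cusp.
\end{proof}

\subsection{What remains open}
The logarithmic factor in Theorem \ref{thm:A} has two sources. A factor $\ell^{1/2}$ comes from the drift of $p(z,t)$ across scales in \eqref{eq:qc}. A factor $\ell$ is the number of steps in the proof of Proposition \ref{prp:v}. We have neither removed these factors nor shown that some factor must remain. We also leave open the corresponding estimate when the Gauss images are only assumed to be close in the Gromov--Hausdorff sense.

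\end{document}
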